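# Divergence and Summation of the Fick–Jacobs Expansion in Confined Systems

Claude

*Autonomous unpublished manuscript*

Transport through a narrow pore is governed by the shape of its walls. The editorial of G. Franzese, I. Latella and J.M. Rubi [1] puts diffusion and entropic transport first among its topics, and presents the ratchet solved by V. Holubec and coworkers [2] with a generalized Fick–Jacobs theory. The editorial states no theorem of its own. Here we address a question underlying that theory: do its successive corrections lead to the exact effective diffusivity? We prove that the series diverges for the standard channel shapes, and we find its exact rate of growth. We also prove that, for analytic walls, its Padé approximants are upper and lower bounds that converge to the exact value at every aspect ratio.

The first correction is due to R. Zwanzig [3] and has a counterpart in Rayleigh's bound on the resistance of a tube [4]. D. Reguera and J.M. Rubi [5] proposed a heuristic resummation, and P. Kalinay and J.K. Percus [6] constructed the expansion in the aspect ratio $\varepsilon$ to all orders.

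Its coefficients were confirmed at order $\varepsilon^4$ by K.D. Dorfman and E. Yariv [7]. M. Mangeat, T. Guérin and D.S. Dean [8] reached order $\varepsilon^6$ in the plane, using a functional equation that is the planar case of (7) below. They also built a Padé-type interpolation between narrow and wide channels, tested numerically, after finding Padé approximants of the narrow-channel series alone inaccurate for wide channels [9].

Convergence was examined for the related problem of lubrication flow by J. Wilkening [10], who gave numerical evidence of divergence. We know of no earlier proof of divergence or of summability for the Fick–Jacobs series.

Stieltjes representations and Padé bounds come from the theory of composites of D.J. Bergman, G.W. Milton, K. Golden and G. Papanicolaou [11], and have been applied to anisotropy ratios in polycrystals [12]. Here the expansion is about infinite anisotropy, where the existence and growth of the moments become the main issues. The idea that late terms are set by a complex singularity is R.B. Dingle's [13]. Our main task is to prove that this contribution does not vanish.

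Consider a particle of unit diffusivity in the reflecting tube $\{(x,\varepsilon y):y\in S(x)\}$, with $S(x)\subset\mathbb R^m$ and $m=1$ or $2$. We take $S(x)=\Phi(x,S)$, where $S$ is a bounded Lipschitz domain and $\Phi(x,\cdot)$ is a smooth, $2\pi$-periodic family of diffeomorphisms of $\overline S$ onto its image. The tube is *analytic* if $x\mapsto\Phi(x,\cdot)\in C^1(\overline S)$ is analytic. It is *round* if $S(x)=\{|y|<h(x)\}$, which covers symmetric planar channels and axisymmetric tubes.

Let $\Omega$ be one cell at $\varepsilon=1$, let $V$ be the space of periodic $H^1$ functions modulo constants, and put

$$\mathfrak a(u,v)=\frac1{|\Omega|}\int_\Omega u_xv_x,\qquad \mathfrak b(u,v)=\frac1{|\Omega|}\int_\Omega\nabla_yu\cdot\nabla_yv .$$

With $z=\varepsilon^2$, the effective diffusivity is given by the usual cell problem [9] in variational form,

$$D(z)=\min_{u-x\in V}\ \big[\mathfrak a(u,u)+z^{-1}\mathfrak b(u,u)\big].\tag{1}$$

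The Fick–Jacobs expansion is its formal solution $u=\sum(-z)^nu_n$. Here $u_0-x$ and $u_1,u_2,\dots$ lie in $V$, and

$$\mathfrak b(u_0,v)=0,\qquad \mathfrak b(u_{n+1},v)=\mathfrak a(u_n,v)\qquad(v\in V).\tag{2}$$

It gives the series $\sum(-z)^nd_n$, with $d_n=\mathfrak a(u_n,x)$. Let $L_N$ and $U_N$ be the Padé approximants $[N-1/N]$ and $[N/N]$ of this series.

For an analytic round tube, let $X(\tau)$ solve $X'=h(X)$ with $X(0)=0$, so that $d\tau=dx/h$. Let $\sigma\in(0,\infty]$ be the half-width of the largest strip $|\mathrm{Im}\,\tau|<\sigma$ in which $X$ is holomorphic with $X'\ne0$. Let $j=j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_{m/2}$. Thus $j=\pi$ for channels and $j=3.8317\ldots$ for tubes.

**Theorem 1.** *For every smooth tube there is a positive measure $\nu$ on $[0,\infty)$ such that*

$$D(z)=\int\frac{d\nu(t)}{1+zt},\qquad d_n=\int t^n\,d\nu .$$

*For every $\varepsilon>0$ one has $L_1\le L_2\le\dots\le D\le\dots\le U_1\le U_0$.*

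**Theorem 2.** *For every analytic tube there is $\rho>0$ such that, for every $\varepsilon>0$ and $N\ge1$,*

$$U_N-L_N\le C_\varepsilon\,N^{-2\rho/(\pi\varepsilon)} .$$

*For a round tube, any $\rho<2j\sigma$ is allowed. Smoothness alone does not suffice: if $h$ is constant on an interval but not everywhere, then $U_N$ does not converge to $D$ for any $\varepsilon$.*

**Theorem 3.** *Consider a round tube.*

*(i) If $h$ is a non-constant trigonometric polynomial, then $\sigma<\infty$ and*

$$\lim_{n\to\infty}\Big(\frac{d_n}{(2n)!}\Big)^{1/2n}=\frac1{2j\sigma}.$$

*The smallest error of any truncation of the series is $\exp[-(2j\sigma+o(1))/\varepsilon]$ as $\varepsilon\to0$.*

*(ii) If $h$ is smooth but not analytic, the series diverges for every $\varepsilon>0$.*

*(iii) For any smooth $h$ and almost every $\kappa$ with $h+\kappa\cos x>0$, the series of the profile $h+\kappa\cos x$ has $\limsup(d_n/(2n)!)^{1/2n}>0$.*

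The bounds $U_0$ and $L_1$ are the Fick–Jacobs and Zwanzig values. The next bound is already explicit. For round tubes the known coefficients [7–9] give $1/D\sim\langle h^m\rangle(r_0+r_1z-r_2z^2+\dots)$, where brackets denote the average over $x$ and

$$r_0=\langle h^{-m}\rangle,\qquad r_1=\frac{m}{m+2}\Big\langle\frac{h'^2}{h^m}\Big\rangle,\qquad r_2=\begin{cases}\langle4h'^4/h+hh''^2\rangle/45,&m=1,\\ \langle7h'^4/h^2+h''^2\rangle/48,&m=2.\end{cases}$$

The inequalities $L_1\le D\le U_1$ then read, at every aspect ratio,

$$r_0+\frac{r_1^2z}{r_1+r_2z}\le\frac1{\langle h^m\rangle D}\le r_0+r_1z .$$

We begin the proofs with the formal solution.

**Lemma 1.** *System (2) has a unique solution. For an analytic tube, $\mathfrak a(u_n,u_n)\le(Cn)^{4n}$ for $n\ge1$.*

*Proof.* Use coordinates $y=\Phi(x,\xi)$, with Jacobian $\mathcal J$. The derivative in $x$ at fixed $y$ becomes $\mathcal D=\partial_x+w\cdot\nabla_\xi$. Let $\mathfrak b_x$ be the Dirichlet form of the section $S(x)$. Then (2) says that, for all $f\in H^1(S)$,

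$$\mathfrak b_x(u_{n+1},f)=-\partial_x\int_S\mathcal J\,(\mathcal Du_n)f+\int_S\mathcal J\,(\mathcal Du_n)\,w\cdot\nabla f .$$

Write $u_n=\bar u_n(x)+\tilde u_n$ with $\int_S\tilde u_n\,d\xi=0$, so that $\tilde u_0=0$. This Neumann problem is solvable exactly when $\int_S\mathcal J\,\mathcal Du_n$ is independent of $x$. Given $\tilde u_n$, that condition and periodicity determine $\bar u_n'$. The Lax–Milgram lemma then determines $\tilde u_{n+1}$.

For $n\ge1$, the map $\tilde u_n\mapsto\tilde u_{n+1}$ involves at most two derivatives in $x$ and is otherwise bounded on $H^1(S)$. In the analytic case all coefficients extend to a strip $|\mathrm{Im}\,x|\le\delta$, on which $\mathfrak b_x$ stays coercive and $\int_S\mathcal J\neq0$. By Cauchy's estimate, each step costs a factor $Cn^2$ if the strip is narrowed by $\delta/(2n)$. Taking $n$ steps gives the bound. ∎

**Proof of Theorem 1.** Give $V$ the scalar product $\mathfrak a+\mathfrak b$, and let $B$, with $0\le B\le1$, be the operator representing $\mathfrak b$. Its kernel consists of the functions of $x$ alone. By (2), every $u_n$ is $\mathfrak a$-orthogonal to this kernel. Hence $u_n\in(\ker B)^\perp$ for $n\ge1$, and the minimization in (1) can be restricted to $u=u_0+v$ with $v\in(\ker B)^\perp$.

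On that subspace $T=(1-B)B^{-1}$ is self-adjoint and nonnegative. Equation (2) gives $u_{n+1}=Tu_n$ for $n\ge1$. Define $\mu\ge0$ by $\int f\,d\mu=\mathfrak b(u_1,f(T)u_1)$. The energy of $u_0+v$ is

$$d_0+2\,\mathfrak b(u_1,v)+\mathfrak b\big(v,(T+z^{-1})v\big).$$

It is least at $v=-z(1+zT)^{-1}u_1$, so $D=d_0-\int z\,d\mu/(1+zt)$. Since $D\ge0$, letting $z\to\infty$ gives $\int d\mu/t\le d_0$. We may therefore take

$$d\nu=\frac{d\mu}t+\Big(d_0-\int \frac{d\mu}t\Big)\delta_0 .$$

For $n\ge1$ we have $d_n=\mathfrak a(u_n,u_0)=\mathfrak b(u_1,u_n)=\int t^n\,d\nu$. In particular, the sequence $d_n$ is log-convex and

$$d_{2n}=\mathfrak a(u_n,u_n).\tag{3}$$

The Padé approximants are the Gauss and Gauss–Radau quadratures of $\int d\nu/(1+zt)$ [14]. Their remainders are

$$D-L_N=\min_P\int\frac{P^2}{1+zt}\,d\nu,\qquad U_N-D=\min_P\int\frac{zt\,P^2}{1+zt}\,d\nu .\tag{4}$$

Here $P$ runs over real polynomials of degree at most $N$ with $P(-1/z)=1$. The minimizers are the orthogonal polynomials of $\nu$ and $t\,d\nu$, respectively. If $\nu$ has finite support, the approximants are eventually exact and (4) still holds. Both minima are nonnegative and non-increasing in $N$. ∎

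For round tubes the expansion can be written explicitly. Put $c^2=-z$. Let $s$ be the first coordinate of a uniform point in the unit ball of $\mathbb R^m$, and set

$$M(t)=\mathbb E\,e^{ts}=\sum_k\beta_kt^{2k}=\prod_i\Big(1+\frac{t^2}{j_i^2}\Big).$$

Thus $\beta_k=1/(2k+1)!$ for $m=1$, and $\beta_k=1/(4^kk!(k+1)!)$ for $m=2$.

Let $\varphi=\sum c^{2n}\varphi_n$ be the value of $u_x$ on the axis. Solving $\Delta_yu=c^2u_{xx}$ in powers of $|y|$ gives

$$\partial_xu_n=\sum_{k=0}^n\tilde\beta_k|y|^{2k}\varphi_{n-k}^{(2k)},\qquad \frac1{(2k+1)!}\le\tilde\beta_k:=\frac{2k+m}{m}\beta_k\le\frac1{(2k)!}.\tag{5}$$

The reflecting condition says that the flux $Q=h^m\sum_k\beta_k(ch)^{2k}\varphi^{(2k)}$ is independent of $x$. Write $\varphi=Q\chi$. Periodicity gives $\langle\varphi\rangle=1$, and so

$$Q=\frac1{\langle\chi\rangle}=\langle h^m\rangle\sum_nd_nc^{2n}.\tag{6}$$

As a formal power series in $c$, the function $\chi=\sum c^{2n}\chi_n$ satisfies

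$$h(x)^m\,\mathbb E\,\chi\big(x+cs\,h(x)\big)=1,\quad\text{that is,}\quad \chi_0=h^{-m},\quad \chi_n=-\sum_{k=1}^n\beta_kh^{2k}\chi_{n-k}^{(2k)} .\tag{7}$$

By induction, $g_n=h^m\chi_n$ is a polynomial in $h$ and its derivatives. Each of its monomials has degree $2n$ and contains $2n$ derivatives. We write $G_n(\tau)=g_n(X(\tau))$. This function continues analytically wherever $X$ does with $X'\neq0$.

The first estimate bounds these terms from above with the sharp constant.

**Lemma 2.** *Let $X$ be holomorphic with $X'\neq0$ near the closed disc $|\tau-\tau_0|\le r$. For each $\theta>1/j$ there is $C$ such that, inside the disc,*

$$|G_n(\tau)|\le C\,\theta^{2n}(2n)!\,\big(r-|\tau-\tau_0|\big)^{-2n-1}.$$

*Proof.* Define $\tilde\tau=\tau+cs+O(c^2)$ by $X(\tilde\tau)=X(\tau)+csX'(\tau)$, and put $W=(X'(\tau)/X'(\tilde\tau))^m$. There are $r'>r$ and $K$ such that these functions are holomorphic for $|\tau-\tau_0|\le r'$ and $|c|\le1/K$, with $|\tilde\tau-\tau|\le2|c|$ and $|W|\le2$.

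For $G=\sum c^{2n}G_n$, equation (7) reads $\mathbb E[W\,G(\tilde\tau)]=1$. Expand $G$ about $\tau$, and write

$$\mathbb E\big[W\,((\tilde\tau-\tau)/c)^k\big]=\mathbb E\,s^k+\sum_{i\ge1}w_{k,i}(\tau)\,c^i .$$

Cauchy's estimate gives $|w_{k,i}|\le2^{k+1}K^i$. The equation becomes

$$M(c\,\partial_\tau)G=1-\sum_{i\ge1,\ k\ge0}\frac{c^{i+k}}{k!}\,w_{k,i}\,\partial_\tau^kG .$$

Let $1/M(t)=\sum\gamma_lt^l$. Then $|\gamma_l|\le C\theta_1^l$ for a fixed $\theta_1\in(1/j,\theta)$. If $H_p$ is the coefficient of $c^p$ in $G$, then for $p\ge1$

$$H_p=-\sum_{l,k\ge0,\ i\ge1}\frac{\gamma_l}{k!}\,\partial_\tau^l\big(w_{k,i}\,\partial_\tau^kH_{p-l-i-k}\big).$$

We use Cauchy's method of majorants. Write $\ll$ for domination of Taylor coefficients in $t=\tau-\tau_0$, and let $\Psi_p=p!\,(r-t)^{-p-1}$. Then

$$\Psi_p'=\Psi_{p+1},\qquad \frac{\Psi_p}{1-t/r'}\ll\frac{\Psi_p}{1-r/r'},\qquad \Psi_{p-i}\ll r^i\frac{(p-i)!}{p!}\,\Psi_p .$$

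Suppose that $H_q\ll A\theta^q\Psi_q$ for all $q<p$. These three relations give

$$H_p\ll A\theta^p\Psi_p\cdot C\sum_l\Big(\frac{\theta_1}\theta\Big)^l\ \sum_k\frac{(2/\theta)^k}{k!}\ \sum_{i=1}^p\Big(\frac{Kr}\theta\Big)^i\frac{(p-i)!}{p!},$$

with $C$ independent of $A$ and $p$. The first two sums are finite. The last is $O(1/p)$, because $p!/(p-i)!\ge p\,(i-1)!$. The induction therefore closes for large $p$, and we choose $A$ to cover the remaining indices. ∎

**Lemma 3.** *For an analytic round tube, $\limsup(d_n/(2n)!)^{1/2n}\le1/(2j\sigma)$.*

*Proof.* Fix $\theta>1/(j\sigma)$. By Lemma 2 and periodicity, $|\chi_n|\le C\theta^{2n}(2n)!$ on a thin strip around the real axis. Bounds of this form are preserved by products and reciprocals of formal series, since $\sum_{l=1}^{n-1}(2l)!(2n-2l)!/(2n)!\to0$. By (6), the same bound holds for $\varphi_n$.

Cauchy's estimate in (5) now gives, for some $K$,

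$$|\partial_xu_n|\le C\sum_kK^{2k}\theta^{2n-2k}(2n-2k)!\le C'\theta^{2n}(2n)! .$$

By (3), $d_{2n}\le C\theta^{4n}((2n)!)^2=(\theta/2)^{4n}(4n)!\,e^{o(n)}$. The odd moments satisfy $d_{2n+1}^2\le d_{2n}d_{2n+2}$. ∎

**Proof of Theorem 2.** By Lemma 1, (3) and log-convexity, there is $\rho>0$ with

$$\int\cosh(\rho\sqrt t)\,d\nu=\sum_n\frac{\rho^{2n}d_n}{(2n)!}<\infty .$$

By Lemma 3, any $\rho<2j\sigma$ works for a round tube. Convergence alone would follow from Carleman's criterion [14]. To obtain the rate, expand

$$F(t,Z)=\cos\Big(\frac{\rho\sqrt t}\pi\log\frac{1+\sqrt Z}{1-\sqrt Z}\Big)=\sum_kp_k(t)Z^k .$$

Each $p_k$ is a real polynomial of degree at most $k$. For $t\ge0$ and $|Z|<1$, the logarithm has imaginary part less than $\pi/2$ in modulus, so $|F|\le\cosh(\rho\sqrt t/2)$. By Fejér's theorem, the same bound holds for the mean

$$P_N(t)=\sum_{k\le N}\Big(1-\frac k{N+1}\Big)p_k(t).$$

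Put $\gamma=\rho/(\pi\varepsilon)$. At $t=-1/z$ the cosine becomes a hyperbolic cosine, so every $p_k(-1/z)$ is nonnegative. Moreover $F\sim\frac12\,4^\gamma(1-Z)^{-\gamma}$ as $Z\uparrow1$. Karamata's Tauberian theorem gives $P_N(-1/z)\ge C^{-1}N^\gamma$.

Insert $P=P_N/P_N(-1/z)$ in both formulas (4) and add them. This gives $U_N-L_N\le\int P^2d\nu\le CN^{-2\gamma}$.

Now suppose that $h$ is constant on an interval $I$. By (5) and (7), every $u_n$ is independent of $y$ over $I$. Let $P$ be the second minimizer in (4), and write $P=1-(1+zt)q(t)/z$. The trial function $u_0-q(T)u_1$ is then independent of $y$ over $I$. Its energy exceeds the minimum by

$$\int\Big(q-\frac z{1+zt}\Big)^2(t+z^{-1})\,d\mu=U_N-D .$$

This excess is also the energy of the difference between the trial function and the exact minimizer $u$. Hence

$$U_N-D\ge\frac1{z|\Omega|}\int_{\Omega\cap\{x\in I\}}|\nabla_yu|^2 .$$

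If the right side vanished, the analyticity of $u$ in the interior would force $u=x+\text{const}$. That violates the reflecting condition wherever $h'\neq0$. ∎

Divergence requires lower bounds. We first show that the $g_n$ are controlled by the coefficients $d_n$ themselves. Norms are in $L^2$ over one period.

**Lemma 4.** $\|g_n\|\le C(n+1)^2\sqrt{d_{2n}}$.

*Proof.* By (5), $\partial_xu_n$ is a polynomial of degree $n$ in $|y|^2$. Expansion in Legendre polynomials shows that its value on the axis is at most $2(n+1)$ times its root mean square over the section. With (3), this gives $\|\varphi_n\|\le C(n+1)\sqrt{d_{2n}}$.

Since $d_n$ is log-convex, Kaluza's theorem [15] gives $d_0/\sum d_nZ^n=1-\sum_{l\ge1}k_lZ^l$ with all $k_l\ge0$. Comparing coefficients gives $k_l\le d_l/d_0$. Hence $\chi=\varphi/Q$ satisfies

$$\|\chi_n\|\le C(n+1)\sum_{l=0}^nd_l\sqrt{d_{2n-2l}} .$$

By Hölder's inequality, each term is at most $d_0\sqrt{d_{2n}}$. ∎

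The key step concerns the exponential horn $h=e^x$. For this profile $g_n=\alpha_ne^{2nx}$, where by (7)

$$\alpha_0=1,\qquad\alpha_n=-\sum_{k=1}^n\beta_k(2n-2k-m)^{2k}\alpha_{n-k}.\tag{8}$$

The terms in this recursion alternate in sign, so cancellations must be excluded.

**Lemma 5.** $\liminf(|\alpha_n|/(2n)!)^{1/2n}\ge1/j$.

*Proof.* We treat both dimensions together, with the following notation.

- For $m=1$, put $a_p=(-1)^p\alpha_p$, $\ \lambda_p=(2p-1)^2$, $\ \vartheta_p=0$ and $R=\pi^2$.
- For $m=2$, we have $\alpha_2=-16\beta_2=-1/12$, and $\alpha_1$ drops out of (8) for $n\ge2$. Put $a_p=(-1)^p\alpha_{p+2}/\alpha_2$, $\ \lambda_p=(2p+2)^2$ and $R=16$. For $p\ge1$, put $\vartheta_p=\beta_{p+2}/(\beta_2\beta_p)\le\vartheta_1=1/6$.

In both cases $a_0=1$, the sequence $\lambda_p$ is non-decreasing and convex, and (8) becomes

$$\sum_{k=0}^p(-1)^k\beta_k\lambda_{p-k}^k\,a_{p-k}=(-1)^p\vartheta_p\beta_p\lambda_0^p\qquad(p\ge1).$$

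Let $b_p=a_p/(\lambda_0\cdots\lambda_{p-1})$. For $1\le k\le p$, let

$$q_{p,k}=\frac{\lambda_{p-k}^k}{\lambda_{p-k}\cdots\lambda_{p-1}}\in(0,1],$$

except that $q_{p,p}$ is multiplied by $1-\vartheta_p$. With $E(Z)=\sum(-1)^k\beta_kZ^k=\prod(1-Z/j_i^2)$, the recursion takes the form

$$\sum_pb_pZ^p=\frac{\sum_pe_pZ^p}{E(Z)},\qquad e_0=1,\qquad e_p=\sum_{k=1}^p(-1)^k\beta_k(1-q_{p,k})\,b_{p-k}.\tag{9}$$

Here $e_1=0$ for $m=1$ and $e_1=-1/48$ for $m=2$. For $p\ge2$ the term $k=1$ vanishes. We shall prove that $e_p\ge0$ for all $p\ge2$, using two facts.

First, for $2\le k<p$,

$$1-q_{p,k+1}\le(k+1)(1-q_{p,k}).\tag{10}$$

To see this, put $i=p-k$ and note that $q_{p,k}\le\lambda_i/\lambda_{i+1}$. If $m=2$ and $k+1=p$, then $q_{p,k}\le4/9$ and the right side of (10) exceeds $1$. Otherwise $q_{p,k+1}=q_{p,k}(\lambda_{i-1}/\lambda_i)^k$, and convexity gives

$$q_{p,k}-q_{p,k+1}\le k\,\frac{\lambda_i-\lambda_{i-1}}{\lambda_{i+1}}\le k\,\frac{\lambda_{i+1}-\lambda_i}{\lambda_{i+1}}\le k(1-q_{p,k}).$$

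Second, both $(1-Z/R)/E$ and $(1+e_1Z)(1-Z/R)/E$ have nonnegative Taylor coefficients. We use that $(1-Z/A)/(1-Z/A')$ has this property whenever $0<A'\le A$. This settles the first series, and also the second when $m=1$. For $m=2$ we have $j_1^2<15$ and $j_2^2<50$, so it suffices to observe that

$$\frac{(1-Z/16)(1-Z/48)}{(1-Z/15)(1-Z/50)}=1+\sum_{p\ge1}\frac{55\cdot15^{-p}-34\cdot50^{-p}}{896}\,Z^p .$$

Now let $p\ge2$, and assume that $e_l\ge0$ for $2\le l<p$. Multiplying (9) by $1-Z/R$ and using the second fact gives $b_l\ge b_{l-1}/R>0$ for $1\le l<p$. In the sum for $e_p$, pair each even $k$ with $k+1$. By (10), the modulus of the negative term is at most the positive term multiplied by

$$(k+1)R\,\frac{\beta_{k+1}}{\beta_k}=\begin{cases}\pi^2/(4k+6),&m=1,\\4/(k+2),&m=2.\end{cases}$$

This factor is at most $1$ for $k\ge2$. An unpaired last term is nonnegative. Hence $e_p\ge0$, which completes the induction.

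The coefficients $c_p$ of $1/E$ satisfy $c_0=1$ and $c_p\ge c_{p-1}/j^2$. From (9),

$$b_p\ge c_p+e_1c_{p-1}\ge(1+e_1j^2)\,c_p\ge\tfrac23\,j^{-2p}.$$

Finally, $\lambda_0\cdots\lambda_{p-1}=(2p)!\,e^{o(p)}$ by Stirling's formula. ∎

**Proof of Theorem 3(i).** Let $h=\sum_{|k|\le\ell}h_ke^{ikx}$ with $h_{-\ell}\ne0$ and $\ell\ge1$. By the homogeneity of $g_n$, it is a trigonometric polynomial of degree at most $2n\ell$, and

$$\text{the coefficient of }e^{-2in\ell x}\text{ in }g_n\text{ is }\ \alpha_n(-i\ell h_{-\ell})^{2n}.\tag{11}$$

We shall use the maximum principle to carry this information from $\mathrm{Im}\,x=\infty$ to the real axis.

By uniqueness for $X'=h(X)$, the function $X$ never takes the value of a zero of $h$. There are infinitely many such zeros, so Picard's theorem shows that $X$ is not entire. Thus $\sigma<\infty$. By periodicity and reflection, $X$ has a singular point $\tau_*$ with $\mathrm{Im}\,\tau_*=\sigma$.

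Along the segment $\tau_*-iv$, $0<v\le\sigma$, we have $|\mathrm{Im}\,X|\to\infty$ as $v\to0$. Otherwise the local existence theorem would continue $X$ to $\tau_*$. We may suppose that $\zeta=e^{iX}\to0$, since the other case is identical with $e^{-iX}$. Integrating $d\tau=dx/h$ near $\zeta=0$ gives

$$\tau-\tau_*=\frac{\zeta^\ell}{i\ell h_{-\ell}}\big(1+O(\zeta)\big).\tag{12}$$

We can therefore choose a local coordinate $\omega$ at $\zeta=0$ with $\tau-\tau_*=\omega^\ell$.

Let $\mathcal U$ be the connected surface formed by a small disc around $\omega=0$ and a thin neighbourhood of the segment $0<v<\sigma$. At each point of $\mathcal U$ other than $\omega=0$, the local branch of $X$ is holomorphic, with $X'\neq0$, on the open disc of radius $|\tau-\tau_*|$ about $\tau$. Near $\omega=0$ this follows from (12). Near the segment, that disc leaves the strip only close to $\tau_*$ and avoids the vertical ray above $\tau_*$, so (12) again provides the continuation.

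Define on $\mathcal U$

$$F_n=\frac{\big(j(\tau-\tau_*)\big)^{2n}}{(2n)!}\,G_n,\qquad v_n=\frac1{2n}\log|F_n| .$$

By (11) and (12), $F_n$ is holomorphic at $\omega=0$, with value $\alpha_nj^{2n}/(2n)!$. Thus $v_n$ is subharmonic, and Lemma 5 gives $\liminf v_n(0)\ge0$. Lemma 2 gives $\limsup v_n\le0$ locally uniformly on $\mathcal U\setminus\{0\}$, and hence on $\mathcal U$ by the maximum principle.

Suppose that $(\|g_n\|/(2n)!)^{1/2n}\le e^{-2\eta}/(j\sigma)$ for some $\eta>0$ and infinitely many $n$. A trigonometric polynomial of degree $2n\ell$ obeys

$$|g_n(x)|\le C\sqrt n\,e^{2n\ell|\mathrm{Im}\,x|}\,\|g_n\| .$$

For large such $n$, it follows that $v_n\le-\eta$ on a fixed small disc of $\mathcal U$ near the real end of the segment. The two-constants theorem then gives $\limsup v_n(0)<0$ along these $n$, a contradiction.

Therefore $\|g_n\|\ge(2n)!\,(j\sigma)^{-2n}e^{o(n)}$, and Lemma 4 yields

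$$d_{2n}\ge(4n)!\,(2j\sigma)^{-4n}e^{o(n)} .$$

Log-convexity gives $d_{2n+1}\ge d_{2n}d_1/d_0$. Together with Lemma 3, this proves the limit.

The error after $n$ terms has modulus $\int(zt)^n\,d\nu/(1+zt)$. By the Cauchy–Schwarz inequality, it lies between $z^nd_n^2/(d_n+zd_{n+1})$ and $z^nd_n$. Taking $n$ close to $j\sigma/\varepsilon$ gives the upper estimate on the smallest error. Conversely, $d_{n+1}/d_n=e^{o(n)}$. So for any $\rho>2j\sigma$, all $n$ and all $\varepsilon\le1$, the error is at least $C^{-1}(2n)!\,(\varepsilon/\rho)^{2n}\ge C^{-1}e^{-\rho/\varepsilon}$. ∎

**Proof of Theorem 3(ii) and (iii).** Suppose that the series converges for some $\varepsilon>0$. Then (3) gives $\|\partial_xu_n\|_{L^2(\Omega)}\le C^{n+1}$. The leading coefficient of a polynomial of degree $2n$ on an interval is at most $C^n$ times its root mean square, with either radial weight. By (5), $\|\varphi_0^{(2n)}\|\le C^{n+1}(2n)!$. The Fourier coefficients of $\varphi_0$ therefore decay exponentially. Since $\varphi_0$ is a constant multiple of $h^{-m}$, the profile is analytic. This proves (ii).

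For (iii) we use polynomial dependence on a parameter, an idea of Yu.S. Ilyashenko and R. Pérez-Marco [16]. The coefficient of $e^{-2inx}$ in $g_n$, for the profile $h+\kappa\cos x$, is a polynomial $\Pi_n(\kappa)$ of degree $2n$. By (11), its leading coefficient has modulus $|\alpha_n|2^{-2n}$.

By Pólya's theorem [17], the real set on which a monic polynomial of degree $N$ has modulus at most $\delta^N$ has measure at most $4\delta$. By Fatou's lemma, the set of $\kappa$ for which $|\Pi_n(\kappa)|\le|\alpha_n|(\delta/2)^{2n}$ for all large $n$ also has measure at most $4\delta$. If $(d_n/(2n)!)^{1/2n}\to0$, then Lemmas 4 and 5 place $\kappa$ in this set for every $\delta>0$. Such $\kappa$ form a null set. ∎

The sinusoidal profile $h=1+a\cos x$, with $0<a<1$, gives a closed formula. The singular points of $X$ are integrals of $dx/h$ from $0$ to $\pm i\infty$, and all periods of this differential are real. Hence

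$$\sigma=\int_0^\infty\frac{dv}{1+a\cosh v}=\frac{\operatorname{arccosh}(1/a)}{\sqrt{1-a^2}} .$$

For a planar channel of period $L$ and mean half-width $H$, the best truncation of the series has error $e^{-(\sigma+o(1))L/H}$. For the corresponding tube, the exponent is larger by the factor $j/\pi\approx1.22$. The Padé bounds, built from the same coefficients, have no such limit on their accuracy. Our guaranteed exponent decreases as $1/\varepsilon$, which is consistent with the poor accuracy reported for wide channels in [9].

These results separate what the corrections to Fick–Jacobs theory achieve when added term by term from the information they contain. Three questions remain open here. We have not proved divergence for every non-constant analytic profile, we do not claim that the exponent in Theorem 2 is optimal, and we have not treated finite driving forces or the two-temperature ratchet of [2].

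**References**

[1] G. Franzese, I. Latella, J.M. Rubi, *Nonequilibrium phenomena in confined systems*, arXiv:1809.07209.

[2] V. Holubec, A. Ryabov, M.H. Yaghoubi, M. Varga, A. Khodaee, M.E. Foulaadvand, P. Chvosta, Entropy 19, 119 (2017).

[3] R. Zwanzig, J. Phys. Chem. 96, 3926 (1992).

[4] Lord Rayleigh, *The Theory of Sound*, vol. II.

[5] D. Reguera, J.M. Rubí, Phys. Rev. E 64, 061106 (2001).

[6] P. Kalinay, J.K. Percus, Phys. Rev. E 74, 041203 (2006).

[7] K.D. Dorfman, E. Yariv, J. Chem. Phys. 141, 044118 (2014).

[8] M. Mangeat, T. Guérin, D.S. Dean, *Dispersion in two dimensional channels – the Fick–Jacobs approximation revisited*, arXiv:1710.02699.

[9] M. Mangeat, T. Guérin, D.S. Dean, *Geometry controlled dispersion in periodic corrugated channels*, arXiv:1709.03722.

[10] J. Wilkening, *Practical error estimates for Reynolds' lubrication approximation and its higher order corrections*, arXiv:0706.4103.

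[11] D.J. Bergman, SIAM J. Appl. Math. 53, 915 (1993); G.W. Milton, *The Theory of Composites* (Cambridge, 2002); K. Golden, G. Papanicolaou, Commun. Math. Phys. 90, 473 (1983).

[12] N.B. Murphy, D. Hallman, E. Cherkaev, K.M. Golden, arXiv:2412.01105.

[13] R.B. Dingle, *Asymptotic Expansions: Their Derivation and Interpretation* (Academic Press, 1973).

[14] G.A. Baker, P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge, 1996), ch. 5.

[15] T. Kaluza, Math. Z. 28, 161 (1928).

[16] Yu.S. Ilyashenko, Funct. Anal. Appl. 13, 227 (1979); R. Pérez-Marco, Ann. of Math. 157, 557 (2003).

[17] G. Pólya, Sitzungsber. Preuss. Akad. Wiss. (1928), 228.
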